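\documentclass[12pt]{article}

\usepackage[letterpaper, hmargin=1.1in, top=1in, bottom=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A short proof of the central limit theorem for the overlap in the spherical SK model near the critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Nguyen and Sosoe that the normalized overlap in the spherical SK model is asymptotically Gaussian, for almost every disorder, when $\beta=1-cN^{-1/3+\tau}$. The proof consists of a comparison of moments and one application of It\^o's formula. It involves no saddle point analysis and takes no result from random matrix theory as input.
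\end{abstract}

\section{Introduction}
Let $g_{ij}$, $1\le i,j\le N$, be independent standard Gaussians. The spherical Sherrington--Kirkpatrick (SSK) model \cite{KTJ} assigns to a point of the sphere $\{\sigma\in\mathbb{R}^N:|\sigma|^2=N\}$ the energy
\begin{equation}\label{eqn: H}
H_N(\sigma)=-\frac{1}{\sqrt{2N}}\sum_{i,j}g_{ij}\sigma_i\sigma_j=-\frac12\,\sigma\cdot M\sigma,
\qquad M_{ij}=\frac{g_{ij}+g_{ji}}{\sqrt{2N}}.
\end{equation}
The Gibbs measure has density proportional to $e^{-\beta H_N}$ with respect to the uniform measure, and the critical point is $\beta=1$. We write $\langle\cdot\rangle$ for the average over two independent samples $\sigma,\sigma'$ from this measure, with the disorder held fixed. For $0<\beta<1$, the \emph{overlap} and its normalized version are
\begin{equation}\label{eqn: R}
R_{12}=\frac{\sigma\cdot\sigma'}{N},\qquad \widehat R_{12}=\sqrt{2N(1-\beta^2)}\,R_{12}.
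\end{equation}

Building on the work of J.~Baik and J.O.~Lee on the free energy \cite{BL}, V.L.~Nguyen and P.~Sosoe obtained the following result.
\begin{theorem*}[Nguyen and Sosoe \cite{NS}]
Fix $c>0$ and $0<\tau<1/3$, and take $\beta=1-cN^{-1/3+\tau}$. For some $c(\tau)>0$, every $t\in\mathbb{R}$ and every $K$, the estimate
\[\langle e^{t\widehat R_{12}}\rangle=e^{t^2}+O(N^{-c(\tau)})\]
fails with probability at most $N^{-K}$ once $N$ is large. Almost surely, the law of $\widehat R_{12}$ under the Gibbs measure converges to $\mathcal{N}(0,2)$.
\end{theorem*}

The purpose of this note is to give a simpler proof. It yields the following quantitative form of the theorem.
\begin{theorem}\label{thm: clt}
Let $L>0$ and $0<\beta<1$, and put
\begin{equation}\label{eqn: eta}
\epsilon=1-\beta^2,\qquad \eta=\frac{1}{N^{1/3}\epsilon}.
\end{equation}
There are positive constants $\eta_L$ and $C_L$, depending only on $L$, and an absolute constant $c_0>0$ such that, if $\eta\le\eta_L$, then
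\begin{equation}\label{eqn: main}
\sup_{|t|\le L}\big|\langle e^{t\widehat R_{12}}\rangle-e^{t^2}\big|\le C_L\sqrt{\eta}
\end{equation}
with probability at least $1-6e^{-c_0/\eta}$.

In particular, the theorem of Nguyen and Sosoe holds with $c(\tau)=\tau/2$.
\end{theorem}

\paragraph{Remarks}
\begin{enumerate}
\item The statement in \cite{NS} leaves the normalization of the overlap implicit. The factor used in Section 5 there is $\sqrt{N(1-\beta^2)}$. For that factor the correct limiting variance is $1$, which is how the result is quoted in \cite{DH}; a factor $1/2$ is dropped from the exponent in the first proposition of that section. We include $\sqrt2$ in \eqref{eqn: R} so that the limit is $e^{t^2}$, as printed. Likewise, \eqref{eqn: H} is the scaling actually used in the proofs of \cite{NS}, where the critical point is $1$ and the coupling matrix, our $M/2$, has limiting spectrum $[-1,1]$.
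\item The error in \eqref{eqn: main} and the exceptional probability tend to zero whenever $N^{1/3}(1-\beta^2)\to\infty$, however slowly. Fixed $\beta<1$ is also covered.
\end{enumerate}

\subsection{Discussion}
The proof in \cite{NS}, the only earlier one known to us, expresses the Laplace transform as a ratio of contour integrals, with a double integral in the numerator. It then locates a random saddle point near the spectral edge, bounds the derivatives of the phase, and treats central and outer regions separately. These steps rest on the local semicircle law, inside and outside the spectrum, and on eigenvalue rigidity. The argument below does without the double integral, the saddle point analysis and these three inputs.

For Ising spins, M.~Talagrand \cite[Section 11.7]{T} showed that $N^{1/3}(1-\beta^2)\to\infty$ is the condition for Gaussian overlaps under the disorder-averaged measure. In the spherical model, the overlap for $\beta>1$ was analyzed by B.~Landon and P.~Sosoe \cite{LS}. The case $\beta=1$ was recently settled, in both models, by H.~Du and B.~Huang \cite{DH}. They view the spherical Gibbs measure as a Gaussian vector conditioned on its norm and pass to the Airy limit of the spectrum. We start from the same description.

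That description is classical in directional statistics, where the measure is called the Bingham distribution. Its normalizing constant is expressed through the density of a weighted sum of $\chi^2$ variables in \cite{KW1}, and the moment identity \eqref{eqn: moments} is a form of the formula of A.~Kume and A.~Wood \cite{KW2} for the derivatives of that constant. Removing a conditioning by a local limit theorem is the standard route to equivalence of ensembles; see \cite{DF}. The Fourier integral in Lemma \ref{lem: density} is the contour integral of \cite{BL} in other coordinates, but we need only two crude bounds on it.

The use of $\beta^2$ as the time of a Brownian motion is due to F.~Comets and J.~Neveu \cite{CN}. The random characteristic \eqref{eqn: char} is that of P.~von Soosten and S.~Warzel \cite{vSW}, who use it in the upper half-plane to prove a local law in the bulk. Characteristics and stopping times are used to prove edge rigidity in \cite{AdH,AgH}, and keeping a real barrier above the spectrum by means of a resolvent trace recalls \cite{BSS}. Our contribution is the observation that a single real characteristic and three traces give a closed system of estimates up to the critical window, and that these three traces control the Laplace transform of the overlap term by term.

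\subsection{Outline of the proof}
Let $z$ be any real number above the spectrum of $\beta M$, and set
\begin{equation}\label{eqn: G}
G=(z-\beta M)^{-1},\qquad S_k=\tr G^k,\qquad \delta=\|G\|/\sqrt{S_2}.
\end{equation}
Since $|\sigma|$ is constant, the Gibbs density is proportional to $\exp(-\frac12\sigma\cdot G^{-1}\sigma)$. Thus $\sigma$ is a Gaussian vector with covariance $G$, conditioned to lie on the sphere. Lemma \ref{lem: representation} computes exactly how the conditioning changes each term in the power series of the Laplace transform.

Proposition \ref{prop: traces} provides a $z$ for which $S_1\approx N$, $S_2\approx N/\epsilon$ and $\delta$ is small. For such a $z$, Proposition \ref{prop: gauss} shows that $\sigma\cdot\sigma'/\sqrt{S_2}$ has the Laplace transform of a standard Gaussian, up to an error $O(\delta)$.

\section{Notation and auxiliary results from stochastic calculus}
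The letter $C$ denotes absolute constants which may change from line to line, and $C_L$ may also depend on $L$. The constants implied by $O(\cdot)$ are absolute. We write $\|\cdot\|$ for the operator norm, $\mathbf{P}$ for probability over the disorder, and $\E$ for expectation over auxiliary variables. For a multi-index $k\in\mathbb{Z}_{\ge0}^N$, we put $|k|=\sum_jk_j$, $x^{2k}=\prod_jx_j^{2k_j}$ and $(2k)!=\prod_j(2k_j)!$.

Let $B_s$ be an $N\times N$ matrix of independent standard Brownian motions, and let $W_s=(B_s+B_s^{\mathsf T})/\sqrt{2N}$. Since $W_{\beta^2}$ has the law of $\beta M$, we may assume that they are equal. From $\dd W_{ij}\,\dd W_{kl}=N^{-1}(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\,\dd s$ we get, for symmetric $A$,
\begin{equation}\label{eqn: rules}
\dd W\,A\,\dd W=\frac{A+(\tr A)I}{N}\,\dd s,\qquad \big(\tr(A\,\dd W)\big)^2=\frac{2\tr A^2}{N}\,\dd s.
\end{equation}

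Besides It\^o's formula, we use the exponential martingale inequality \cite[Chapter IV, \S3]{RY}. If $Y$ is a continuous local martingale with $Y_0=0$, and its total quadratic variation is at most a constant $v$, then
\begin{equation}\label{eqn: bernstein}
\mathbf{P}\big(\sup_s|Y_s|\ge y\big)\le2e^{-y^2/(2v)},\qquad y>0.
\end{equation}

\section{A series representation}\label{sec: rep}
Fix the disorder and a number $z$ as in \eqref{eqn: G}, and assume $N\ge3$. Let $a_1,\dots,a_N>0$ be the eigenvalues of $G/\sqrt{S_2}$, so that
\[\sum_ja_j^2=1,\qquad \max_ja_j=\delta.\]
Let $X$ have independent coordinates $X_j\sim\mathcal{N}(0,a_j)$, and let $p$ be the density of $|X|^2$. Polar coordinates show that $p$ is bounded and continuous on $\mathbb{R}$, and positive on $(0,\infty)$. Written in an eigenbasis of $G$, the vector $x=S_2^{-1/4}\sigma$ has the law of $X$ conditioned on $|X|^2=r$, where
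\[r=N/\sqrt{S_2}.\]

\begin{lemma}\label{lem: representation}
For a multi-index $k$, let $T_k=\sum_ja_j\chi^2_{2k_j}$, where the $\chi^2$ variables are independent and $\chi_0^2=0$. Put
\[w_k=\frac{(\E X^{2k})^2}{(2k)!},\qquad \rho_k=\frac{\E\,p(r-T_k)}{p(r)}.\]
Then, for real $u$ with $|u|\delta<1$,
\begin{equation}\label{eqn: series}
\big\langle e^{u\,\sigma\cdot\sigma'/\sqrt{S_2}}\big\rangle=\sum_k\rho_k^2\,w_ku^{2|k|},
\qquad
\Phi(u):=\sum_kw_ku^{2|k|}=\prod_j(1-u^2a_j^2)^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Reweight the law of $X$ by $X^{2k}/\E X^{2k}$. The density of $|X|^2$ at $y>0$ becomes
\[p(y)\,\frac{\E\big[X^{2k}\,\big|\,|X|^2=y\big]}{\E X^{2k}}.\]
On the other hand, the coordinates remain independent, and $X_j^2/a_j$ now has density proportional to $y^{k_j-1/2}e^{-y/2}$, which is the $\chi^2_{1+2k_j}$ law. The reweighting therefore adds an independent copy of $T_k$ to $|X|^2$, so the new density is also $\E\,p(y-T_k)$. Both expressions are continuous in $y>0$, and equating them at $y=r$ gives
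\begin{equation}\label{eqn: moments}
\langle x^{2k}\rangle=\rho_k\,\E X^{2k}.
\end{equation}

Now expand $e^{u\,x\cdot x'}=\prod_je^{ux_jx_j'}$ in powers. The replicas $x,x'$ are bounded and independent, and their law is invariant under a change of sign of any coordinate. Hence
\[\langle e^{u\,x\cdot x'}\rangle=\sum_k\frac{u^{2|k|}}{(2k)!}\langle x^{2k}\rangle^2,\]
and \eqref{eqn: moments} gives the first identity. The second is the binomial series, since $w_k=\prod_j\binom{2k_j}{k_j}(a_j^2/4)^{k_j}$.
\end{proof}

\section{Estimates for $G$ and its powers}
This is the only section in which the law of the disorder plays a role.

\begin{proposition}[Three traces]\label{prop: traces}
There are absolute constants $\eta_0\in(0,1/2]$ and $c_0>0$ with the following property. If $\eta\le\eta_0$, then with probability at least $1-6e^{-c_0/\eta}$ there is a $z$ above the spectrum of $\beta M$ for which
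\begin{equation}\label{eqn: traces}
|S_1-N|\le2\sqrt{S_2},\qquad \Big|\frac{N}{\epsilon S_2}-1\Big|\le\eta,\qquad \delta\le C\sqrt\eta.
\end{equation}
\end{proposition}

\begin{proof}
We let $G=(z_s-W_s)^{-1}$ and $S_k=\tr G^k$ depend on the time $s\in[0,\beta^2]$, where $z_s$ solves the ordinary differential equation
\begin{equation}\label{eqn: char}
\frac{\dd z_s}{\dd s}=\frac1N\tr(z_s-W_s)^{-1},\qquad z_0=1.
\end{equation}
Initially $G=I$. The solution is adapted, and it continues to exist, with $G$ positive definite, as long as $\|G\|$ stays bounded.

\medskip\noindent\emph{Evolution of the traces.}
By It\^o's formula, \eqref{eqn: rules} and \eqref{eqn: char},
\[\dd G=-G^2\,\dd z+G\,\dd W\,G+G\,\dd W\,G\,\dd W\,G=G\,\dd W\,G+N^{-1}G^3\,\dd s.\]
Since $\dd S_2=2\tr(G\,\dd G)+\tr(\dd G\,\dd G)$ and $\dd S_3=3\tr(G^2\,\dd G)+3\tr(G\,\dd G\,\dd G)$, it follows that
\begin{align*}
\dd S_1&=\tr(G^2\,\dd W)+N^{-1}S_3\,\dd s,\\
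\dd S_2&=2\tr(G^3\,\dd W)+N^{-1}(S_2^2+3S_4)\,\dd s,\\
\dd S_3&=3\tr(G^4\,\dd W)+N^{-1}(3S_2S_3+6S_5)\,\dd s.
\end{align*}
The main terms are $S_2^2$ and $3S_2S_3$. They cancel in the processes
\[U_1=\sqrt{\frac{\epsilon}{N}}\,(S_1-N),\qquad U_2=N^{1/3}\Big(\frac{N}{S_2}-(1-s)\Big),\qquad U_3=\log\frac{N^2S_3}{S_2^3},\]
all of which start at $0$. Indeed, $U_j$ has drift $b_j\,\dd s$ and quadratic variation $q_j\,\dd s$, where
\begin{align*}
b_1&=\frac{\sqrt\epsilon\,S_3}{N^{3/2}}, & q_1&=\frac{2\epsilon S_4}{N^2},\\
b_2&=N^{1/3}\Big(\frac{8S_6}{S_2^3}-\frac{3S_4}{S_2^2}\Big), & q_2&=\frac{8N^{5/3}S_6}{S_2^4},\\
b_3&=\frac1N\Big(\frac{6S_5}{S_3}-\frac{9S_8}{S_3^2}-\frac{9S_4}{S_2}+\frac{12S_6}{S_2^2}\Big), & q_3&=\frac{18}{N}\Big(\frac{S_8}{S_3^2}-\frac{4S_7}{S_2S_3}+\frac{4S_6}{S_2^2}\Big).
\end{align*}

\medskip\noindent\emph{Bounds up to a stopping time.}
Let $\theta$ be the first time at which some $|U_j|$ equals $1$, or $\beta^2$ if there is no earlier such time. Write $\ell=1-s\ge\epsilon$. Up to time $\theta$ we have $|N/S_2-\ell|\le N^{-1/3}=\eta\epsilon\le\ell/2$ and $S_3\le eS_2^3/N^2$. Therefore
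\begin{equation}\label{eqn: apriori}
\frac{N}{2\ell}\le S_2\le\frac{2N}{\ell},\qquad \|G\|\le S_k^{1/k}\le S_3^{1/3}\le\frac{CN^{1/3}}{\ell}\quad(k\ge3).
\end{equation}
In particular $\|G\|$ stays bounded, so the solution of \eqref{eqn: char} exists on all of $[0,\theta]$.

Put $h=N^{-1/3}\ell^{-2}$. From \eqref{eqn: apriori}, $\ell\ge\epsilon$ and $S_6\le S_2S_4$, we obtain
\begin{align*}
|b_1|&\le C\sqrt\epsilon\,N^{-1/2}\ell^{-3}\le C\sqrt\eta\,h, & q_1&\le C\epsilon N^{-2/3}\ell^{-4}\le C\eta\,h,\\
|b_2|&\le CN^{1/3}\,\frac{N^{4/3}\ell^{-4}}{N^2\ell^{-2}}=Ch, & q_2&\le CN^{5/3}\,\frac{N^2\ell^{-6}}{N^4\ell^{-4}}=Ch.
\end{align*}
Each ratio of traces in $b_3$ and $q_3$ is at most $\|G\|^2$, because $S_{m+2}\le\|G\|^2S_m$ and $S_{m+n}\le S_mS_n$. So $|b_3|+q_3\le C\|G\|^2/N\le Ch$ as well. Since $\int_0^{\beta^2}h\,\dd s\le\eta$, there is an absolute constant $C_1$ with
\[\int_0^\theta(|b_j|+q_j)\,\dd s\le C_1\eta,\qquad j=1,2,3.\]

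\medskip\noindent\emph{Conclusion.}
Choose $\eta_0\le1/2$ with $C_1\eta_0\le1/2$. If $|U_j(\theta)|=1$, then the martingale part of $U_j$, stopped at $\theta$, reaches $1/2$ in absolute value. By \eqref{eqn: bernstein}, this has probability at most $2e^{-c_0/\eta}$, where $c_0=1/(8C_1)$. Outside these three events, $\theta=\beta^2$ and $|U_j(\beta^2)|\le1$ for each $j$.

Take $z=z_{\beta^2}$, so that $\ell=\epsilon$. The bound on $U_1$ and \eqref{eqn: apriori} give $|S_1-N|\le\sqrt{N/\epsilon}\le2\sqrt{S_2}$. The bound on $U_2$ is the second claim in \eqref{eqn: traces}. Finally, \eqref{eqn: apriori} gives $\delta\le CN^{1/3}\epsilon^{-1}\sqrt{\epsilon/N}=C\sqrt\eta$.
\end{proof}

\section{Gaussian approximation}
We return to the deterministic setting of Section \ref{sec: rep} and show that the factors $\rho_k$ are close to $1$.

\begin{lemma}[Two bounds on the density]\label{lem: density}
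There is an absolute constant $\delta_0\in(0,1/4]$ such that, if $\delta\le\delta_0$ and $|S_1-N|\le2\sqrt{S_2}$, then $\sup|p'|\le1$ and $p(r)\ge1/10$.
\end{lemma}

\begin{proof}
Let $\mu=\sum_ja_j=S_1/\sqrt{S_2}$, so that $|r-\mu|\le2$. The characteristic function of $|X|^2-\mu$ is
\[\varphi(\xi)=\prod_je^{-i\xi a_j}(1-2i\xi a_j)^{-1/2}.\]
Since $16a_j^2\le1$, Bernoulli's inequality gives $(1+\xi^2/4)^{16a_j^2}\le1+4a_j^2\xi^2$. As $\sum_ja_j^2=1$, we get
\begin{equation}\label{eqn: domination}
|\varphi(\xi)|=\prod_j(1+4a_j^2\xi^2)^{-1/4}\le(1+\xi^2/4)^{-4}.
\end{equation}
By Fourier inversion, $\sup|p'|\le\frac{1}{2\pi}\int|\xi|(1+\xi^2/4)^{-4}\,\dd\xi=\frac{2}{3\pi}\le1$.

Taylor's formula gives $\log\varphi(\xi)=-\xi^2+O(\delta|\xi|^3)$. By \eqref{eqn: domination} and dominated convergence,
\[\sup_y\Big|p(\mu+y)-\frac{e^{-y^2/4}}{\sqrt{4\pi}}\Big|\le\frac1{2\pi}\int|\varphi(\xi)-e^{-\xi^2}|\,\dd\xi\longrightarrow0\qquad\text{as }\delta\to0,\]
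uniformly in $N$ and the $a_j$. Take $y=r-\mu$ and note that $e^{-1}/\sqrt{4\pi}>1/10$.
\end{proof}

\begin{proposition}[Approximation of the Laplace transform]\label{prop: gauss}
Suppose that $|S_1-N|\le2\sqrt{S_2}$ and $\delta\le\min(\delta_0,1/(4L))$. Then
\[\sup_{|u|\le L}\Big|\big\langle e^{u\,\sigma\cdot\sigma'/\sqrt{S_2}}\big\rangle-e^{u^2/2}\Big|\le C_L\delta.\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem: density}, $|\rho_k-1|\le10\,\E T_k\le20\delta|k|$. Hence $|\rho_k^2-1|\le C\delta\,4^{|k|}$ for every $k$. The terms $w_ku^{2|k|}$ are nonnegative, so \eqref{eqn: series} gives
\[\Big|\big\langle e^{u\,\sigma\cdot\sigma'/\sqrt{S_2}}\big\rangle-\Phi(u)\Big|\le C\delta\sum_kw_k(2u)^{2|k|}=C\delta\,\Phi(2u).\]
For $|v|\delta\le1/2$, the product formula in \eqref{eqn: series} shows that $\log\Phi(v)=v^2/2+O(\delta^2v^4)$. Applying this with $v=u$ and $v=2u$ completes the proof.
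\end{proof}

\section{Proof of Theorem \ref{thm: clt}}
\begin{proof}[Proof of Theorem \ref{thm: clt}]
Work on the event of Proposition \ref{prop: traces}, with the $z$ found there. For $|t|\le L$, write
\[t\widehat R_{12}=u\,\frac{\sigma\cdot\sigma'}{\sqrt{S_2}},\qquad u=t\sqrt{\frac{2\epsilon S_2}{N}}.\]
By \eqref{eqn: traces}, we have $|u|\le2L$, $u^2/2=t^2(1+O(\eta))$ and $\delta\le C\sqrt\eta$. If $\eta_L$ is small enough, Proposition \ref{prop: gauss} applies with $2L$ in place of $L$, and
\[\big|\langle e^{t\widehat R_{12}}\rangle-e^{t^2}\big|\le C_L\delta+\big|e^{u^2/2}-e^{t^2}\big|\le C_L\sqrt\eta.\]
This proves \eqref{eqn: main}.

Now let $\beta=1-cN^{-1/3+\tau}$ with $0<\tau<1/3$. For large $N$ we have $0<\beta<1$ and $\epsilon\ge1-\beta$, so $\eta\le N^{-\tau}/c$. The error in \eqref{eqn: main} is then $O(N^{-\tau/2})$. The exceptional probability is at most $6\exp(-c_0cN^{\tau})$, which is eventually smaller than $N^{-K}$ for every $K$.

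By the Borel--Cantelli lemma, applied for each integer $L$, almost surely $\langle e^{t\widehat R_{12}}\rangle\to e^{t^2}$ for all real $t$. Convergence of Laplace transforms implies weak convergence, so the law of $\widehat R_{12}$ under the Gibbs measure converges almost surely to $\mathcal{N}(0,2)$.
\end{proof}

\end{document}
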